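\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ld}{\backslash}
\newcommand{\rd}{/}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\cs}[1]{\mathcal{C}(#1)}
\newcommand{\nc}[1]{\mathcal{NC}(#1)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prp}[1]{\textsf{#1}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Congruence lattices of residuated lattices]{The Conrad Program and Schmidt's Condition:\\ Congruence Lattices of Residuated Lattices and $\ell$-Groups}
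\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Residuated lattices, lattice-ordered groups, congruence lattices, Schmidt's Condition, prelinearity}
\subjclass[2020]{Primary: 06F05; Secondary: 06F15, 06B10, 08A30, 03G25}

\begin{document}

\begin{abstract}
We solve the congruence lattice problem for residuated lattices. An algebraic lattice is the congruence lattice of a residuated lattice if and only if its compact elements satisfy Schmidt's Condition, the classical sufficient condition for being the congruence lattice of a lattice. There is no restriction on cardinality, and the residuated lattice can be chosen integral and subject to either one of the prelinearity laws. The same lattices are exactly those that become congruence lattices of lattice-ordered groups ($\ell$-groups) when a new top element is adjoined. The new element cannot be dispensed with: we exhibit such a lattice, with $\aleph_1$ compact elements, that is not the congruence lattice of any $\ell$-group. This settles the case left open by R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung, who represented every distributive algebraic lattice with countably many compact elements by an $\ell$-group, and every one with $\aleph_1$ compact elements by a group.
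\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of the structure theory of residuated lattices, the algebras of substructural logics, is modeled on that of lattice-ordered groups ($\ell$-groups). Botur, K\"uhr, Liu and Tsinakis \cite{BKLT} made the analogy systematic by adapting Conrad's method. They study a residuated lattice $\m L$ through the lattice $\cs{\m L}$ of its convex subalgebras and the lattice $\nc{\m L}$ of the normal ones. They prove that, for a GMV-algebra, both lattices come from an $\ell$-group \cite[Theorem~7.2]{BKLT}, and they ask whether this remains true of $\cs{\m L}$ for all $\ut$-cyclic residuated lattices satisfying a prelinearity law \cite[Problem~7.1]{BKLT}. Our subject is the other half of this representation problem, which concerns $\nc{\m L}$. This is the congruence lattice of $\m L$ or, in logical terms, its lattice of deductive filters. We determine exactly which lattices occur, and we compare them with those that occur for $\ell$-groups.

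The lattice $\nc{\m L}$ is always distributive and algebraic. The closest results toward a converse are due to R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{RTW}. They show that every distributive algebraic lattice with countably many compact elements is the congruence lattice of an $\ell$-group. They also find one with $\aleph_2$ compact elements that is not the congruence lattice of any algebra with permutable congruences, and hence of any residuated lattice. In size $\aleph_1$ they obtain representations by groups and by modules, and leave the case of $\ell$-groups open. For Abelian $\ell$-groups, characterizations are known in the countable case \cite{Weh19} and in size $\aleph_1$ \cite{PW}, and they fail in size $\aleph_2$ \cite{Weh20}. For finite commutative residuated lattices, see \cite{Yang}. To our knowledge, no characterization for arbitrary residuated lattices has been available.

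The answer turns out to be a condition that Schmidt \cite{Sch68} introduced in 1968, in his work on Dilworth's problem of representing distributive algebraic lattices as congruence lattices of lattices. That problem has a negative solution \cite{Weh07}, but Schmidt's Condition underlies its best-known positive cases \cite{Sch81,Huhn}; see the survey \cite{TW}. For residuated lattices we prove that the condition is both necessary and sufficient.

The article is arranged as follows. Section~\ref{basic} fixes terminology and lists the results that we quote. In Section~\ref{normal} we use the distributivity theorem of \cite{BKLT} to present $\nc{\m L}$ as the lattice of those ideals of a distributive lattice that are closed under a set of join-preserving maps. The next two sections improve an arbitrary presentation of this kind. In Section~\ref{measures} the distributive lattice is replaced by a generalized Boolean algebra, and the maps by endomorphisms. In Section~\ref{invariant} the endomorphisms are made reversible, so that the given lattice consists of the invariant open sets of a group action.

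Section~\ref{paths} constructs from these data an integral residuated lattice satisfying a prelinearity law, and Section~\ref{representation} constructs an $\ell$-group. Our main result, Theorem~\ref{main}, follows. It states that a lattice is the congruence lattice of a residuated lattice iff it is algebraic and its compact elements satisfy Schmidt's Condition, iff the adjunction of a new top turns it into the congruence lattice of an $\ell$-group.

In Section~\ref{obstruction} we prove that the new top is needed. Theorem~\ref{counter} gives a congruence lattice of a residuated lattice that has $\aleph_1$ compact elements and is not the congruence lattice of any $\ell$-group. The countable theorem of \cite{RTW} is therefore best possible. Section~\ref{concluding} records some remaining questions.

\section{Basic notions}\label{basic}

Our references are \cite{BT,GJKO} for residuated lattices and \cite{AF} for $\ell$-groups. The notation is that of \cite{BKLT}.

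A \emph{residuated lattice} $\m L=(L,\cdot,\ld,\rd,\jn,\mt,\ut)$ is a monoid and a lattice in which the inequalities $xy\leq z$, $y\leq x\ld z$ and $x\leq z\rd y$ are equivalent. It is \emph{integral} if $\ut$ is its top element, in which case it is also \emph{$\ut$-cyclic}, that is, $x\ld\ut=\ut\rd x$. The \emph{negative cone} $\m L^-$ is the integral residuated lattice on $\{x\colon x\leq\ut\}$ with residuals $(x\ld y)\mt\ut$ and $(y\rd x)\mt\ut$. The \emph{left} and \emph{right prelinearity laws} are
\begin{gather*}
((x\ld y)\mt\ut)\jn((y\ld x)\mt\ut)\approx\ut,\tag{\prp{LP}}\\
((y\rd x)\mt\ut)\jn((x\rd y)\mt\ut)\approx\ut.\tag{\prp{RP}}
\end{gather*}
Reversing the multiplication interchanges them and leaves the congruences unchanged.

The \emph{conjugation maps} are $\lambda_u(x)=(u\ld xu)\mt\ut$ and $\rho_u(x)=(ux\rd u)\mt\ut$, for $u\in L$. A convex subalgebra is \emph{normal} if it is closed under all of them. We write $\C[x]$ for the convex subalgebra generated by $x$, and $\K(\m A)$ for the join-semilattice of compact elements of an algebraic lattice $\m A$.

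\begin{lemma}[\cite{BT,GJKO}]\label{congruences}
Let $\m L$ be a residuated lattice.
\begin{enumerate}
\item[\rm(1)] $\nc{\m L}$ is isomorphic to the congruence lattice of $\m L$.
\item[\rm(2)] $\nc{\m L}$ is isomorphic to the lattice of those convex submonoids of $\m L^-$ that are closed under $\lambda_u$ and $\rho_u$ for all $u\in L$.
\item[\rm(3)] A convex subalgebra $H$ is normal iff, for all $x,y\in L$, the conditions $(x\ld y)\mt\ut\in H$ and $(y\rd x)\mt\ut\in H$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Section~3, in particular Theorem~3.8]{BKLT}}]\label{conrad}
The convex subalgebras of an integral residuated lattice $\m L$ are its convex submonoids. We have $y\in\C[x]$ iff $x^n\leq y$ for some $n$, and $\C[x]\jn\C[y]=\C[xy]$. The subalgebras $\C[x]$ form a distributive lattice with zero, whose ideal lattice is isomorphic to $\cs{\m L}$.
\end{lemma}

An $\ell$-group $\m G$ is a residuated lattice, and $\nc{\m G}$ is its lattice of \emph{$\ell$-ideals}. The join of two $\ell$-ideals is their product as subgroups. Every compact $\ell$-ideal is generated by one element $g\geq\ut$, and an element $x\geq\ut$ belongs to it iff $x$ lies below a product of conjugates of $g$. By Holland's theorem \cite{Hol}, every $\ell$-group embeds in the $\ell$-group of automorphisms of a chain, ordered pointwise. We also use the classical fact that every free group can be made a totally ordered group.

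A \emph{generalized Boolean algebra} is a relatively complemented distributive lattice with zero. Its endomorphisms preserve $0$, $\jn$, $\mt$, and hence relative complements. A \emph{Boolean space} is a Hausdorff space $X$, not necessarily compact, in which the set $\B(X)$ of compact open subsets is a basis. By Stone duality, every generalized Boolean algebra is isomorphic to some $\B(X)$, and the ideals of $\B(X)$ correspond to the open subsets of $X$.

\section{Normal convex subalgebras and operators}\label{normal}

This section introduces a common format for congruence lattices of residuated lattices and for Schmidt's Condition.

Let $\m D$ be a distributive lattice with zero. An \emph{operator} on $\m D$ is a map $f\colon D\to D$ preserving $0$ and binary joins. For a set $F$ of operators, $\Id(\m D,F)$ denotes the lattice of ideals $I$ of $\m D$ such that $f[I]\subseteq I$ for all $f\in F$. It is a complete sublattice of the ideal lattice of $\m D$, so it is distributive and algebraic. We say that a lattice is \emph{presented by operators} if it is isomorphic to some $\Id(\m D,F)$.

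\begin{proposition}\label{necessity}
For every residuated lattice $\m L$, the lattice $\nc{\m L}$ and all its principal ideals are presented by operators.
\end{proposition}

\begin{proof}
Let $\m D$ be the lattice of principal convex subalgebras of $\m L^-$, and let $\gamma$ be a conjugation map of $\m L$. Then $\gamma$ is order-preserving and $\gamma(\ut)=\ut$. Moreover, $\gamma(x)\gamma(y)\leq\gamma(xy)$. For $\lambda_u$ this follows from
\[
u(u\ld xu)(u\ld yu)\leq xu(u\ld yu)\leq xyu,
\]
and the case of $\rho_u$ is symmetric. For $x,y\in L^-$, the inequality $x^n\leq y$ therefore implies $\gamma(x)^n\leq\gamma(y)$. Thus $\C[x]\mapsto\C[\gamma(x)]$ is a well-defined map on $D$. It is an operator, because $\gamma(x)\gamma(y)\leq\gamma(xy)\leq\gamma(x)\mt\gamma(y)$. If $F$ is the set of these operators, then $\nc{\m L}\cong\Id(\m D,F)$ by Lemmas~\ref{congruences}(2) and~\ref{conrad}.

Finally, the members of $\Id(\m D,F)$ below a given member $I$ are the ideals of the lattice $I$ that are closed under the restrictions of the operators to $I$.
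\end{proof}

A congruence $\theta$ of a join-semilattice is \emph{monomial} if each of its classes has a greatest element. It is \emph{weakly distributive} if $[c]_\theta=[a\jn b]_\theta$ implies $c=a'\jn b'$ for some $a',b'$ with $[a']_\theta\leq[a]_\theta$ and $[b']_\theta\leq[b]_\theta$. A join-semilattice satisfies \emph{Schmidt's Condition} if it is isomorphic to $(B,\jn)/\theta$, where $\m B$ is a generalized Boolean algebra and $\theta$ is a join of weakly distributive monomial congruences. The following reformulation is standard.

\begin{lemma}\label{schmidt}
For an algebraic lattice $\m A$, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\K(\m A)$ satisfies Schmidt's Condition.
\item[\rm(2)] $\m A\cong\Id(\m B,F)$ for a generalized Boolean algebra $\m B$ and a set $F$ of operators, each of which satisfies $b\leq f(b)=f(f(b))$ for all $b\in B$.
\end{enumerate}
\end{lemma}

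\begin{proof}
A monomial congruence is the kernel of the closure map $f$ that sends each element to the top of its class. Weak distributivity, applied to $c=f(a\jn b)$, gives $f(a\jn b)=f(a)\jn f(b)$. Conversely, the kernel of a join-preserving closure map on $\m B$ is monomial, and $a'=c\mt f(a)$, $b'=c\mt f(b)$ witness its weak distributivity.

Let $\theta$ be the join of the kernels of a set $F$ of such maps. The ideals of $(B,\jn)/\theta$ correspond to the ideals of $\m B$ that are unions of $\theta$-classes, and these are the ideals closed under $F$. It only remains to arrange that $f(0)=0$ for $f\in F$. To do so, factor $\m B$ by the least ideal closed under $F$; each $f$ induces a join-preserving closure map on the quotient.
\end{proof}

\section{Lattice-valued measures}\label{measures}

Fix a distributive lattice $\m D$ with zero and a set $F$ of operators on it. We may assume that $F$ contains the identity map. Our aim is to present $\Id(\m D,F)$ by endomorphisms of a generalized Boolean algebra. Measures on Boolean algebras with values in a semilattice were used for representation problems by Schmidt \cite{Sch81} and Dobbertin \cite{Dob}. The new difficulty here is that the operators need not preserve meets.

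A \emph{measured space} is a Boolean space $X$ with a map $\nu\colon\B(X)\to D$, its \emph{measure}, such that $\nu(\emptyset)=0$ and $\nu(U\cup V)=\nu(U)\jn\nu(V)$. A \emph{cover} is a continuous surjection between measured spaces under which the preimage of every compact open set is compact and has the same measure.

\begin{lemma}\label{product}
Let $(X,\nu)$ be a measured space. For each $r$ in a set $R$, let $p_r\in\B(X)$, and let $(Y_r,\kappa_r)$ be a non-empty compact measured space with $\nu(p_r)\leq\kappa_r(Y_r)$. One can assign to these data a measure $\nu'$ on $X\times\prod_{r\in R}Y_r$ so that the following hold:
\begin{enumerate}
\item[\rm(1)] The projection onto $X$ is a cover.
\item[\rm(2)] $\nu'(\{(x,y)\colon x\in p_r,\ y_r\in V\})=\nu(p_r)\mt\kappa_r(V)$ for all $r\in R$ and $V\in\B(Y_r)$.
\item[\rm(3)] If $\widetilde X\to X$ and $\widetilde Y_r\to Y_r$ are covers, and $\widetilde X\times\prod\widetilde Y_r$ is measured using the preimages of the sets $p_r$, then the product map is a cover.
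\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{grid} we mean the following data: a finite set $I\subseteq R$; finitely many disjoint members of $\B(X)$, each contained in or disjoint from $p_r$ for every $r\in I$; and, for every $r\in I$, a finite partition of $Y_r$ into non-empty clopen sets. Its \emph{cells} are the sets $U\times\prod V_r$, where $U$ is one of the chosen subsets of $X$, $V_r$ is a block of the partition for $r\in I$, and $V_r=Y_r$ otherwise. Give such a cell the value
\[
\nu(U)\mt\bigwedge\{\kappa_r(V_r)\colon r\in I,\ U\subseteq p_r\},
\]
an empty meet being omitted. Every compact open subset of the product is a union of cells of some grid. Define its measure as the join of their values.

To see that this does not depend on the grid, note that two grids can be brought to a common one by steps of four kinds.
\begin{itemize}
\item Adding a new subset of $X$ does not affect the old cells.
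\item Splitting a set $U$ preserves the join, by distributivity.
\item Splitting a block $V_r$ preserves the join, by distributivity if $U\subseteq p_r$, and trivially otherwise.
\item Adding an index $r$ with the partition $\{Y_r\}$, once the sets $U$ have been split along $p_r$, changes no value. Indeed, $U\subseteq p_r$ implies $\nu(U)\leq\kappa_r(Y_r)$.
\end{itemize}
Thus $\nu'$ is well defined. Computing with a common grid shows that it preserves unions. Statements (1) and (2) are read off from the values of cells. In the situation of (3), the preimage of a grid is a grid whose cells have the same values.
\end{proof}

We shall apply the lemma infinitely often, with each $Y_r$ a part of the space built so far. Since that space keeps growing, the old factors have to be enlarged at every step.

\begin{proposition}\label{homogeneous}
There exist a generalized Boolean algebra $\m B$, a set $\Sigma$ of endomorphisms of $\m B$, and a surjection $\nu\colon B\to D$ preserving $0$ and binary joins, such that:
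\begin{enumerate}
\item[\rm(1)] for each $\sigma\in\Sigma$ there is $f\in F$ with $\nu(\sigma(b))\leq f(\nu(b))$ for all $b\in B$;
\item[\rm(2)] if $p,q\in B$, $f\in F$ and $\nu(p)\leq f(\nu(q))$, then $p=\sigma(q)$ for some $\sigma\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct measured spaces $X_n$ and covers $X_{n+1}\to X_n$, writing $\nu$ for all their measures. Let $X_0$ be the discrete space $D$, with $\nu(U)=\bigvee U$ for finite $U$.

Once $X_k$ is defined, let $R_k$ be the set of triples $r=(p,q,f)$ with
\[
p,q\in\B(X_k),\qquad q\neq\emptyset,\qquad f\in F,\qquad\nu(p)\leq f(\nu(q)).
\]
For such an $r$ and $n\geq k$, let $Y_r^n$ be the preimage of $q$ in $X_n$, with the measure $f\circ\nu$. It is non-empty and compact, its total measure is $f(\nu(q))$, and the maps $Y_r^{n+1}\to Y_r^n$ are covers.

Suppose that $X_0,\dots,X_n$ have been constructed. Put
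\[
W_0^n=X_0,\qquad W_{k+1}^n=W_k^n\times\prod_{r\in R_k}Y_r^n\quad(0\leq k\leq n),\qquad X_{n+1}=W_{n+1}^n.
\]
With the convention $W_0^{-1}=X_0$, we have $X_k=W_k^{k-1}$ for all $k$. We define measures on these spaces, and covers $W_k^n\to W_k^{n-1}$ for $k\leq n$, by induction on $k$. For $k=0$ the cover is the identity. Given the cover for $k$, compose it with those of the earlier stages to obtain a cover
\[
W_k^n\to W_k^{n-1}\to\dots\to W_k^{k-1}=X_k.
\]
For $r=(p,q,f)\in R_k$, let $p_r$ be the preimage of $p$ in $W_k^n$, and measure $W_{k+1}^n$ by Lemma~\ref{product}. If $k<n$, part (3) of that lemma shows that the product map $W_{k+1}^n\to W_{k+1}^{n-1}$ is a cover. Finally, the composite
\[
X_{n+1}\to W_n^n\to W_n^{n-1}=X_n
\]
is a cover. It forgets the coordinates indexed by $R_n$, keeps the coordinate in $X_0$, and applies $Y_r^n\to Y_r^{n-1}$ to each of the others.

Identify every compact open set with its preimages, and let $B'=\bigcup_n\B(X_n)$. The measures combine to a surjection $\nu\colon B'\to D$. For $r=(p,q,f)\in R_k$, $n\geq k$ and $U\in\B(X_n)$, define
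\[
\sigma_r(U)=\{x\in X_{n+1}\colon x\text{ lies over }p\text{ and }x_r\in U\}.
\]
By the description of the covers, this is independent of $n$. Hence $\sigma_r$ is an endomorphism of $\m B'$, and $\sigma_r(q)=p$. Lemma~\ref{product}(2), applied to $W_{k+1}^n$, gives
\[
\nu(\sigma_r(U))=\nu(p)\mt f(\nu(U\cap q))\leq f(\nu(U)).
\]

In particular, the ideal $\nu^{-1}(0)$ is closed under every $\sigma_r$. Let $\m B$ be the quotient of $\m B'$ by this ideal, with the induced map $\nu$ and the set $\Sigma$ of induced endomorphisms. Then (1) holds, and so does (2) for $q\neq0$. If $q=0$ in (2), then $\nu(p)=0$, so $p=0$ and any member of the non-empty set $\Sigma$ will do.
\end{proof}

\begin{theorem}\label{endomorphisms}
Every lattice presented by operators is isomorphic to $\Id(\m B,\Sigma)$ for a generalized Boolean algebra $\m B$ and a set $\Sigma$ of endomorphisms of $\m B$.
\end{theorem}

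\begin{proof}
We use the notation of Proposition~\ref{homogeneous}. By (1) and the surjectivity of $\nu$, the map $I\mapsto\nu^{-1}[I]$ is an order-embedding of $\Id(\m D,F)$ into $\Id(\m B,\Sigma)$. Let $J\in\Id(\m B,\Sigma)$. By (2), if $q\in J$, $f\in F$ and $\nu(p)\leq f(\nu(q))$, then $p\in J$. Taking the identity for $f$, we see that $I=\nu[J]$ is an ideal and $J=\nu^{-1}[I]$. Taking $f$ arbitrary and $p$ with $\nu(p)=f(\nu(q))$, we see that $I$ is closed under $F$.
\end{proof}

\section{Invariant open sets}\label{invariant}

Closure under an endomorphism is a one-way requirement, whereas conjugation in a group can be undone. We remove this discrepancy by recording which endomorphisms have been applied. The construction is an algebraic form of the path space of a topological graph, familiar from the theory of $C^*$-algebras \cite{Kat,Yeend}; no result of that theory is needed.

A \emph{branching system} is a Boolean space $Z$ with a family $(t_\sigma)_{\sigma\in\Sigma}$ of homeomorphisms of $Z$ onto pairwise disjoint open subsets of $Z$. A subset $U$ is \emph{invariant} if $t_\sigma^{-1}[U]=U$ for all $\sigma$.

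\begin{proposition}\label{branching}
Every lattice presented by operators is isomorphic to the lattice of invariant open sets of a branching system.
\end{proposition}

\begin{proof}
By Theorem~\ref{endomorphisms}, we may start with $\Id(\m B,\Sigma)$. Regard $\Sigma$ as an alphabet, and add to it infinitely many letters that act as the identity. The monoid $\Sigma^*$ of words acts on $\m B$ on the right; we write $b\cdot w$ for this action.

Given $\varphi\colon\Sigma^*\to B$, call a word \emph{exceptional} for $\varphi$ if it is empty, or if it has the form $v\sigma$ with $\sigma\in\Sigma$ and $\varphi(v\sigma)\neq\varphi(v)\cdot\sigma$. Since the letters act by endomorphisms, the maps with finitely many exceptional words form a generalized Boolean algebra $\widetilde{\m B}$ under the pointwise operations. For $b\in B$, $v\in\Sigma^*$ and $\varphi\in\widetilde B$, define $\widehat b,\,s_v\varphi\in\widetilde B$ by
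\[
\widehat b(w)=b\cdot w,\qquad(s_v\varphi)(vw)=\varphi(w),
\]
with $s_v\varphi$ vanishing on the words that do not begin with $v$. Note that $s_vs_w=s_{vw}$. For a letter $\sigma$, the map $s_\sigma$ is an isomorphism of $\widetilde{\m B}$ onto the ideal of maps that vanish outside $\sigma\Sigma^*$, and any two of these ideals meet in $0$. Stone duality thus yields a branching system. Its invariant open sets correspond to the ideals $J$ of $\widetilde{\m B}$ such that
\begin{equation}\label{biinv}
\varphi\in J\quad\text{iff}\quad s_\sigma\varphi\in J\qquad(\varphi\in\widetilde B,\ \sigma\in\Sigma).
\end{equation}

For $I\in\Id(\m B,\Sigma)$, let $\widetilde I$ consist of the members of $\widetilde B$ with all values in $I$. This ideal satisfies \eqref{biinv}, and $b\in I$ iff $\widehat b\in\widetilde I$. Hence $I\mapsto\widetilde I$ is an order-embedding.

Conversely, let $J$ satisfy \eqref{biinv}, and consider the ideal $I=\{b\colon\widehat b\in J\}$ of $\m B$. Let $\varphi\in J$ and $v\in\Sigma^*$. Choose a letter $\iota$, acting as the identity, such that no exceptional word for $\varphi$ begins with $v\iota$. Then $s_{v\iota}\widehat{\varphi(v)}\leq\varphi$, and so $\varphi(v)\in I$. Taking $\varphi=\widehat b$ shows that $I$ is closed under $\Sigma$, and the general case shows that $J\subseteq\widetilde I$. On the other hand, every $\varphi\in\widetilde B$ satisfies
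\[
\varphi\leq\bigvee\{s_v\widehat{\varphi(v)}\colon v\text{ is exceptional for }\varphi\},
\]
as one sees at each word by taking its longest exceptional prefix. The join is finite, so $\widetilde I\subseteq J$.
\end{proof}

\begin{theorem}\label{action}
Every lattice presented by operators is isomorphic to the lattice of open subsets of a Boolean space that are invariant under a group of homeomorphisms generated by involutions.
\end{theorem}

\begin{proof}
Let $(Z,(t_\sigma))$ be given by Proposition~\ref{branching}, and put $X=Z\times\{0,1\}$. For $\sigma\in\Sigma$ and $K\in\B(Z)$, take the map that exchanges $(z,0)$ with $(t_\sigma(z),1)$ for $z\in K$, and fixes all other points. It is a homeomorphism, since it exchanges two disjoint clopen sets. Take also the map $(z,i)\mapsto(z,1-i)$. The open sets invariant under all these maps are the sets $U\times\{0,1\}$, where $U$ is an invariant open subset of $Z$.
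\end{proof}

\section{Residuated lattices of paths}\label{paths}

We now turn a branching system into a residuated lattice. Its elements will be sets of paths in a directed graph. Prelinearity will hold because at most one edge leaves each vertex.

Let $E$ be a Boolean space. Let $\tau$ be a continuous open map, without fixed points, from an open subset of $E$ to $E$, and assume that
\begin{equation}\label{proper}
K\cap\tau^{-1}[K']\in\B(E)\quad\text{for all }K,K'\in\B(E).
\end{equation}
A set $U\subseteq E$ is \emph{saturated} if, for every $v$ in the domain of $\tau$, we have $v\in U$ iff $\tau(v)\in U$. A \emph{path} of length $n\geq0$ is a word $v_1\dots v_n$ over $E$ with $v_{i+1}=\tau(v_i)$ for $1\leq i<n$. Every factor (block of consecutive letters) of a path is a path. A non-empty path is determined by its length and its first vertex.

For a set $x$ of paths and $n\geq1$, let $x_n$ be the set of first vertices of the members of $x$ of length $n$. Let $L$ consist of the sets $x$ of paths such that
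\begin{itemize}
\item $x$ contains the empty path and is closed under factors; and
\item $x_n\in\B(E)$ for all $n\geq1$, and $x_n=\emptyset$ for large $n$.
\end{itemize}
Thus $x_1$ is the set of all vertices occurring in $x$. For $K\in\B(E)$, let $[K]\in L$ consist of the empty path and the vertices in $K$. Order $L$ by \emph{reverse} inclusion, put $\ut=[\emptyset]$, and let $xy$ be the set of paths of the form $ww'$ with $w\in x$ and $w'\in y$.\footnote{For two vertices joined by one edge, this gives the five-element algebra of van Alten \cite{vA} that appears in \cite[Example~6.1]{BKLT}.}

\begin{lemma}\label{pathalgebra}
These definitions make $L$ an integral residuated lattice $\m L$, which is distributive and satisfies \prp{RP}.
\end{lemma}

\begin{proof}
The set $L$ is closed under binary unions and intersections, so it is a distributive lattice with top $\ut$. For $x,y\in L$, the set $xy$ is closed under factors, and
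\[
(xy)_n=x_n\cup y_n\cup\bigcup_{0<k<n}\big(x_k\cap\tau^{-k}[y_{n-k}]\big).
\]
Here $x_k\cap\tau^{-k}[y_{n-k}]$ is the preimage of $x_1\cap\tau^{-1}[y_{n-k}]$ under the continuous map $\tau^{k-1}\colon x_k\to E$. By \eqref{proper}, it is clopen in the compact open set $x_k$. Hence $xy\in L$. Multiplication is associative with unit $\ut$, because factors of paths are paths.

Let $x,z\in L$. Write each $w\in z$ as $w'w''$, where $w'$ is the longest prefix of $w$ that belongs to $x$. Let $x\ld z$ be the set of all factors of the resulting words $w''$. For $y\in L$, closure under factors gives $w\in xy$ iff $w''\in y$. Consequently,
\[
z\subseteq xy\quad\text{iff}\quad x\ld z\subseteq y.
\]
Symmetrically, write $w=w'w''$ with $w''$ the longest suffix in $x$, and let $z\rd x$ be the set of all factors of the words $w'$. Then $z\subseteq yx$ iff $z\rd x\subseteq y$.

We must check that these two sets lie in $L$. For paths of length $n$ in $z$, the length of the longest prefix, or suffix, belonging to $x$ is a locally constant function of the first vertex. Therefore each of $(x\ld z)_m$ and $(z\rd x)_m$ is a finite union of sets $\tau^j[K]$, with $K$ clopen in some $z_n$ and $j<n$. These sets are compact and open, since $\tau$ is continuous and open. The lengths of the paths involved are bounded by those in $z$. Thus $\m L$ is residuated.

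Finally, suppose that a vertex $v$ occurs in $z\rd x$. Then $v$ occurs in $w'$ for some $w=w'w''\in z$, where $w''$ is the longest suffix in $x$. The suffix of $w$ beginning at this occurrence of $v$ belongs to $z$ and not to $x$. If $v$ also occurred in $x\rd z$, some path beginning at $v$ would belong to $x$ and not to $z$. This is impossible, since one of the two paths is a prefix of the other. Hence $z\rd x$ and $x\rd z$ have only the empty path in common, which is \prp{RP}.
\end{proof}

\begin{lemma}\label{pathnormal}
The map $U\mapsto L_U=\{x\in L\colon x_1\subseteq U\}$ is an isomorphism from the lattice of open subsets of $E$ onto $\cs{\m L}$. Moreover, $L_U$ is normal iff $U$ is saturated.
\end{lemma}

\begin{proof}
Since $(xy)_1=x_1\cup y_1$, each $L_U$ is a convex submonoid. The elements $[K]$ show that the map is an order-embedding. Let $H\in\cs{\m L}$ and $U=\bigcup_{x\in H}x_1$. If $y\in L_U$, compactness gives $x\in H$ with $y_1\subseteq x_1$. Then $y\subseteq x^n$ for large $n$, so $y\in H$. Thus $H=L_U$.

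Suppose that $U$ is saturated. A path with one vertex in $U$ then lies entirely in $U$. Hence each of the conditions $x\ld z\in L_U$ and $z\rd x\in L_U$ says that every path belonging to $z$ but not to $x$ lies in $U$. By Lemma~\ref{congruences}(3), $L_U$ is normal.

Conversely, suppose that $L_U$ is normal, and let $w=vv'$ be a path with a vertex in $U$. Choose disjoint compact open neighborhoods $K$ of $v$ and $K'$ of $v'$, one of which is contained in $U$. Put $x=[K]$ and $y=[K']$. Then $w\in xy$, and $w$ has no non-empty prefix in $y$ and no non-empty suffix in $x$. So $w$ belongs both to $y\ld xy=\lambda_y(x)$ and to $xy\rd x=\rho_x(y)$. One of these elements is in $L_U$, whence $v,v'\in U$.
\end{proof}

\begin{theorem}\label{realization}
Every lattice presented by operators is isomorphic to $\nc{\m L}$ for some distributive integral residuated lattice $\m L$ satisfying \prp{RP}. The same holds with \prp{LP} in place of \prp{RP}.
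\end{theorem}

\begin{proof}
Let $(Z,(t_\sigma)_{\sigma\in\Sigma})$ be given by Proposition~\ref{branching}. Let $E$ be the disjoint union of $Z$ and $\Sigma\times Z$, with $\Sigma$ discrete, and define
\[
\tau(t_\sigma(z))=(\sigma,z),\qquad\tau(\sigma,z)=z.
\]
Since the sets $t_\sigma[Z]$ are open and disjoint, $\tau$ is a well-defined local homeomorphism on an open subset of $E$. It has no fixed points.

For $K\in\B(E)$, the sets $K_\sigma=\{z\colon(\sigma,z)\in K\}$ are compact and open, and only finitely many are non-empty. Condition \eqref{proper} follows from
\[
K\cap\tau^{-1}[K']=\bigcup_{\sigma}\big(K\cap t_\sigma[K'_\sigma]\big)\cup\bigcup_{\sigma}\big(\{\sigma\}\times(K_\sigma\cap K')\big).
\]
The saturated open sets are the sets $U\cup(\Sigma\times U)$, where $U$ is an invariant open subset of $Z$. Now apply Lemmas~\ref{pathalgebra} and~\ref{pathnormal}. For \prp{LP}, reverse the multiplication.
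\end{proof}

\section{The representation theorem}\label{representation}

To pass from a group action to an $\ell$-group, we place the acting group lexicographically above a group of integer-valued functions. The next lemma lets us do so at the cost of a single additional $\ell$-ideal. We write $\m A\oplus\m 1$ for a lattice $\m A$ with a new top element adjoined.

\begin{lemma}\label{osimple}
Every group $\Gamma$ is a homomorphic image, as a group, of a non-trivial totally ordered group $H$ whose only convex normal subgroups are $\{\ut\}$ and $H$.
\end{lemma}

\begin{proof}
Let $H_0$ be a non-trivial totally ordered free group that maps onto $\Gamma$. Given a totally ordered free group $H_n$, form the restricted wreath product $W=\big(\bigoplus_{\Z}H_n\big)\rtimes\Z$. It is a totally ordered group if the sign of an element is that of its $\Z$-component or, when this vanishes, that of its non-trivial coordinate of greatest index.

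Let $H_{n+1}=H_n*\langle t\rangle$, with $\langle t\rangle$ infinite cyclic. Map it to $W$ by sending $H_n$ to the coordinate of index $0$ and $t$ to the generator of $\Z$. Give an element of $H_{n+1}$ the sign of its image, if the image is non-trivial. Otherwise give it its sign in some fixed total group order of the free group $H_{n+1}$. This makes $H_{n+1}$ a totally ordered group extending $H_n$. If $\ut<h\in H_n$, then one of $t^{-1}ht$ and $tht^{-1}$ maps to the coordinate of index $1$, and so exceeds every element of $H_n$.

It follows that a non-trivial convex normal subgroup of $H=\bigcup_nH_n$ contains every $H_n$. The homomorphism onto $\Gamma$ extends to $H$ by sending each new generator to the identity.
\end{proof}

\begin{proposition}\label{lgroup}
Let a group $\Gamma$ act by homeomorphisms on a Boolean space $X$, and let $\m A$ be the lattice of invariant open sets. Then $\m A\oplus\m 1\cong\nc{\m G}$ for some $\ell$-group $\m G$.
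\end{proposition}

\begin{proof}
Let $N$ be the Abelian $\ell$-group of continuous functions $X\to\Z$ with compact support. The $\ell$-ideal of $N$ generated by a function consists of the functions whose support is contained in its support. Thus the $\ell$-ideals of $N$ correspond to the open subsets of $X$.

Let $H$ be as in Lemma~\ref{osimple}, acting on $N$ through $\Gamma$. Order $G=N\rtimes H$ by declaring $(f,h)\geq\ut$ iff $h>\ut$, or $h=\ut$ and $f\geq0$. This is a partially ordered group in which $g\jn\ut$ exists for every $g$, hence an $\ell$-group. Its $\ell$-ideals contained in $N$ are the $H$-invariant $\ell$-ideals of $N$, and they form a copy of $\m A$. Any other $\ell$-ideal has an element $(f,h)$ with $h>\ut$, and therefore contains $N$. Its image in $H$ is a non-trivial convex normal subgroup, so the $\ell$-ideal is $G$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
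For a lattice $\m A$, the following statements are equivalent:
\begin{enumerate}
\item[\rm(1)] $\m A$ is isomorphic to the congruence lattice of a residuated lattice.
\item[\rm(2)] $\m A$ is isomorphic to the congruence lattice of a distributive integral residuated lattice satisfying \prp{LP} (equivalently, of one satisfying \prp{RP}).
\item[\rm(3)] $\m A$ is algebraic and $\K(\m A)$ satisfies Schmidt's Condition.
\item[\rm(4)] $\m A$ is isomorphic to the lattice of invariant open sets of a group of homeomorphisms of a Boolean space.
\item[\rm(5)] $\m A\oplus\m 1$ is isomorphic to the congruence lattice of an $\ell$-group.
\item[\rm(6)] $\m A$ is presented by operators.
\end{enumerate}
\end{theorem}

\begin{proof}
(6) implies (2) by Theorem~\ref{realization}, (2) trivially implies (1), and (1) implies (6) by Proposition~\ref{necessity}.

(6) implies (4) by Theorem~\ref{action}, and (4) implies (5) by Proposition~\ref{lgroup}. Since $\m A$ is a principal ideal of $\m A\oplus\m 1$, (5) implies (6) by Proposition~\ref{necessity}.

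(3) implies (6) by Lemma~\ref{schmidt}. Finally, assume (6), and let $X$ be the space of Theorem~\ref{action}. Each generating involution $\theta$ gives an operator $f(K)=K\cup\theta[K]$ on $\B(X)$, with $K\subseteq f(K)=f(f(K))$. The ideals closed under these operators correspond to the invariant open sets. Thus (3) holds by Lemma~\ref{schmidt}.
\end{proof}

The theorem connects residuated lattices with two classical results. Schmidt \cite{Sch68} proved that an algebraic lattice whose compact elements satisfy his condition is the congruence lattice of a lattice. Huhn \cite{Huhn} proved that the condition holds for every distributive join-semilattice with zero of cardinality at most $\aleph_1$. Combining these with Theorem~\ref{main}, we obtain:

\begin{corollary}
The congruence lattice of every residuated lattice, and in particular of every $\ell$-group, is isomorphic to the congruence lattice of a lattice. Every distributive algebraic lattice with at most $\aleph_1$ compact elements is isomorphic to the congruence lattice of an integral residuated lattice satisfying \prp{LP}.
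\end{corollary}

\section{An obstruction for \texorpdfstring{$\ell$}{l}-groups}\label{obstruction}

In this section we show that $\m A\oplus\m 1$ cannot be replaced by $\m A$ in Theorem~\ref{main}(5). The reason is that a point of a chain has only two sides. The following lemma expresses this in the language of $\ell$-groups. Throughout, the indices $i$ and $j$ range over $\{0,1,2\}$.

\begin{lemma}\label{tripod}
Let $x$, $g_i$ and $t_i$ be elements of an $\ell$-group with $\ut\leq x$ and $\ut\leq g_i\leq t_i$. Suppose that, for each $i$,
\begin{enumerate}
\item[\rm(1)] $t_i\mt g_j=\ut$ for all $j\neq i$; and
\item[\rm(2)] $x$ lies below a product of conjugates $v^{-1}g_iv$, each with $t_i^{-1}\leq v\leq t_i$.
\end{enumerate}
Then $x=\ut$.
\end{lemma}

\begin{proof}
By Holland's theorem, we may let the $\ell$-group act faithfully on a chain, on the right. Suppose that $x$ moves a point $p$. For each $i$, one of the conjugates $v^{-1}g_iv$ in (2) moves $p$, so $g_i$ moves $p_i=pv^{-1}$.

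We claim that $t_i$ moves every point $q$ of the closed interval with endpoints $p$ and $p_i$. If $t_i$ fixes $q$, then so do $v$ and $g_i$. In particular, $q\neq p_i$. Since $v$ fixes $q$ and sends $p_i$ to $p$, the points $p_i$ and $p$ lie strictly on the same side of $q$. This contradicts the choice of $q$.

Two of the points $p_0,p_1,p_2$ are both $\leq p$ or both $\geq p$. Hence, for some $i\neq j$, the point $p_j$ lies in the closed interval with endpoints $p$ and $p_i$. It is moved up by both $t_i$ and $g_j$, contrary to (1).
\end{proof}

Let $T$ be the compact space of all maps $z\colon\{0,1,2\}\times\omega_1\to\{0,1\}$, with the product topology. Put
\[
T_{i\alpha}=\{z\in T\colon z(i,\alpha)=1\},\qquad O_i=\bigcup_{\alpha<\omega_1}T_{i\alpha}.
\]
Let $X$ be obtained by adding to $T$ three isolated points $b_0,b_1,b_2$. Let $\m A_0$ be the lattice of open sets $U\subseteq X$ such that, for each $i$,
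\[
b_i\in U\quad\text{implies}\quad O_i\subseteq U.
\]
Joins in $\m A_0$ are unions, and finite meets are intersections. The compact elements are the finite unions of clopen subsets of $T$ and of the sets $U_i=O_i\cup\{b_i\}$. There are $\aleph_1$ of them.

\begin{theorem}\label{counter}
The distributive algebraic lattice $\m A_0$ satisfies the conditions of Theorem~\ref{main}, but it is not isomorphic to the congruence lattice of any $\ell$-group.
\end{theorem}

\begin{proof}
Define an operator $f_{i\alpha}$ on $\B(X)$ by $f_{i\alpha}(K)=T_{i\alpha}$ if $b_i\in K$, and $f_{i\alpha}(K)=\emptyset$ otherwise. These operators present $\m A_0$.

Suppose that $U\mapsto G_U$ is an isomorphism from $\m A_0$ onto $\nc{\m G}$ for an $\ell$-group $\m G$. Choose generators $x\geq\ut$ of the $\ell$-ideal $G_T$ and $g_i\geq\ut$ of $G_{U_i}$. Put
\[
P_i=T\cup\{b_i\},\qquad Q_i=\bigcup_{j\neq i}U_j.
\]
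Then $P_i\cup Q_i=X$ and $P_i\cap Q_i=\bigcup_{j\neq i}O_j$.

Fix $i$ and $\alpha<\omega_1$. Since $T\subseteq U_i\cup(T\setminus T_{i\alpha})$, there are $u_1,\dots,u_n\in G$ such that
\begin{equation}\label{bound}
x\leq\prod_{l=1}^nu_l^{-1}g_iu_l\qquad\text{modulo }G_{T\setminus T_{i\alpha}}.
\end{equation}
As $G=G_{Q_i}G_{P_i}$, we can write $u_l=w_lv_l$ with $w_l\in G_{Q_i}$ and $v_l\in G_{P_i}$. Let
\[
t_{i\alpha}=g_i\jn\bigvee_{l=1}^n(v_l\jn v_l^{-1})\in G_{P_i}.
\]
The finitely many elements
\begin{equation}\label{errors}
g_i^{-1}w_l^{-1}g_iw_l\quad(1\leq l\leq n),\qquad t_{i\alpha}\mt g_j\quad(j\neq i)
\end{equation}
lie in $G_{P_i}\cap G_{Q_i}$. This $\ell$-ideal is the join of the $G_{T_{j\beta}}$ with $j\neq i$ and $\beta<\omega_1$. Hence there is a finite set $\Phi(i,\alpha)\subseteq\omega_1$ such that the elements \eqref{errors} lie in the join of the $G_{T_{j\beta}}$ with $j\neq i$ and $\beta\in\Phi(i,\alpha)$.

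Having done this for all $i$ and $\alpha$, we choose $\alpha_0,\alpha_1,\alpha_2$ such that
\begin{equation}\label{free}
\alpha_j\notin\Phi(i,\alpha_i)\quad\text{whenever }i\neq j.
\end{equation}
This is possible. Since $\omega_1$ is uncountable, there is an integer $k$ for which infinitely many $\alpha$ satisfy $|\Phi(i,\alpha)|\leq k$ for all $i$. Take $m>6k$ such ordinals. At most $6km^2$ of the $m^3$ triples formed from them violate \eqref{free}.

Let $z\in T$ take the value $1$ exactly at the three pairs $(i,\alpha_i)$. Then $T\setminus\{z\}$ belongs to $\m A_0$; let $M=G_{T\setminus\{z\}}$. Since $z\in T_{i\alpha_i}$, the inequality \eqref{bound} for $(i,\alpha_i)$ holds modulo $M$. By \eqref{free}, $z\notin T_{j\beta}$ for $j\neq i$ and $\beta\in\Phi(i,\alpha_i)$. So the elements \eqref{errors} for $(i,\alpha_i)$ belong to $M$.

Modulo $M$, we therefore have $u_l^{-1}g_iu_l=v_l^{-1}g_iv_l$ and $t_{i\alpha_i}\mt g_j=\ut$ for $j\neq i$. Lemma~\ref{tripod}, applied in $\m G/M$ with $t_i=t_{i\alpha_i}$, yields $x\in M$. Thus $T\subseteq T\setminus\{z\}$, a contradiction.
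\end{proof}

\begin{corollary}\label{sharp}
There is an integral residuated lattice $\m L$ of cardinality $\aleph_1$, satisfying \prp{LP}, such that $\nc{\m L}$ is not isomorphic to the congruence lattice of any $\ell$-group or GMV-algebra. No countable residuated lattice has the latter property.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{realization} to the above presentation of $\m A_0$, in which the lattice and the set of operators have cardinality $\aleph_1$. By induction, the sets $\B(X_n)$ and $R_n$ of Section~\ref{measures} have cardinality at most $\aleph_1$. So do $\widetilde B$ and $L$, whose elements are determined by finitely many earlier data. Since $\m A_0$ has $\aleph_1$ compact elements, $|L|=\aleph_1$.

By \cite[Theorem~7.2]{BKLT}, the congruence lattice of a GMV-algebra is that of an $\ell$-group, so the first assertion follows from Theorem~\ref{counter}. The second follows from the countable representation theorem of \cite{RTW} quoted in the introduction.
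\end{proof}

\section{Concluding remarks}\label{concluding}

A prelinearity law places strong restrictions on $\cs{\m L}$, as shown in \cite[Section~4]{BKLT}. By Theorem~\ref{main}, it places none at all on $\nc{\m L}$. In fact, for the algebras of Section~\ref{paths}, $\cs{\m L}$ is the lattice of open sets of a Boolean space, and hence the lattice of convex $\ell$-subgroups of an Abelian $\ell$-group. Corollary~\ref{sharp} thus answers the counterpart of \cite[Problem~7.1]{BKLT} for normal convex subalgebras; we make no claim about that problem in its original form.

Among lattices with a completely join-irreducible top, Theorem~\ref{main} identifies the congruence lattices of $\ell$-groups exactly. For other lattices, Schmidt's Condition is necessary but not sufficient, and a full description would have to account for Lemma~\ref{tripod}. It would also be interesting to know whether Theorem~\ref{realization} survives when both prelinearity laws are required, or, for lattices with a compact top, when the residuated lattice is required to be bounded.

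\end{document}
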